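\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\renewcommand{\phi}{\varphi}
\def\eps{\varepsilon}
\def\bbr{{\mathbb R}}
\def\bbq{{\mathbb Q}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dEf}[thm]{Definition}
\newtheorem{question}{Question}

\title{Coboundaries and a short proof of the existence criterion
for smooth Lyapunov 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of Latschev's answer \cite{La} to the
following

\begin{question}
\label{quest}
Let $Z$ be an isolated invariant set of a smooth flow on a closed
manifold. Which cohomology classes contain a closed 1-form that is zero
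at the points of $Z$ and negative in the flow direction at all other
points?
\end{question}

For empty $Z$ the answer comes from Schwartzman's asymptotic cycles
\cite{Sw}, which Sullivan \cite{Su} later placed in a general theory of
cone structures. For the zero class the question belongs to Conley's
theory of Lyapunov functions \cite{Co}. Lyapunov 1-forms were introduced
by Farber \cite{Fa}. Farber, Kappeler, Latschev and Zehnder
\cite{FKLZ:1,FKLZ:2} proved existence theorems in which the zero set is
a certain part of the chain recurrent set, and Marty \cite{Ma} has
recently obtained related results from hypotheses on pseudo-orbits. The
criterion of \cite{La} applies to a prescribed set $Z$, and is expressed
through invariant measures on its complement, which may have infinite
mass.

Throughout, $V$ is a smooth (that is, $C^\infty$) vector field on a
closed manifold $M$, its flow is $\phi_t$, and $Z\subset M$ is a closed
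invariant set. We write $Vf$ for $df(V)$, and ``near $Z$'' means ``on
some neighborhood of $Z$''. The set $Z$ is {\em isolated} if it is the
largest closed invariant subset of some closed neighborhood $N$ of $Z$.
The next two definitions are taken from \cite{FKLZ:2} and \cite{La}.

\begin{dEf}
A {\em Lyapunov 1-form for $(V,Z)$} is a smooth closed 1-form $\lambda$
on $M$ such that
\begin{enumerate}[(L1)]
\item $\lambda(V)<0$ at every point of $M\setminus Z$, and
\item $\lambda$ is zero at every point of $Z$ and is exact near $Z$.
\end{enumerate}
\end{dEf}

\begin{dEf}
A {\em coherent measure} is a nonzero, positive, locally finite,
flow-invariant Borel measure $\mu$ on $M\setminus Z$ such that
$\int Vf\,d\mu=0$ for every $f\in C^\infty(M)$ with $df=0$ near $Z$.
\end{dEf}

The exclusion of the zero measure is implicit in \cite{La}. Let
$H_Z\subset H^1(M;\bbr)$ consist of the classes whose restriction to some
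neighborhood of $Z$ is zero. Cutting off a local primitive, one sees that
each $\xi\in H_Z$ has a representative $\alpha$ vanishing near $Z$. The
{\em relative asymptotic cycle} of a coherent measure $\mu$ is given by
$$
A_\mu(\xi):=\int_{M\setminus Z}\alpha(V)\,d\mu .
$$
Two choices of $\alpha$ differ by some $df$ vanishing near $Z$, so they
give the same value.

\begin{thm}[{\cite[Theorem 1.2]{La}}]
\label{thm:main}
Let $Z$ be an isolated invariant set for the flow of a smooth vector
field $V$ on a closed manifold $M$. A class $\xi\in H_Z$ contains a
Lyapunov 1-form for $(V,Z)$ if and only if $A_\mu(\xi)<0$ for every
coherent measure $\mu$.
\end{thm}

The proof in \cite{La}, which is the only earlier one we know, develops a
relative version of Sullivan's theory and separates cones of forms for
shrinking neighborhoods of $Z$. The separating currents must then be
matched with coherent measures. This requires isolating blocks, the local
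structure of foliation cycles, slice measures on the entrance and exit
sets, and a balance law for each of the possibly uncountably many
components of $Z$, which in turn rests on an approximation lemma.

We need none of these steps. In \S~\ref{sec:cob} we observe that, up to
coboundaries, every continuous function with compact support in
$M\setminus Z$ is bounded by a multiple of one fixed function $\psi$. In
\S~\ref{sec:dual} this lets us apply the algebraic Hahn--Banach theorem
once, on all of $M\setminus Z$, and the resulting functional is already a
coherent measure. In \S~\ref{sec:forms} we deduce the existence of a
representative $\omega$ of $\xi$ with $\omega(V)\leq-\eps\psi$, and
average it along the flow. The converse is a cut-off argument based on
Sard's theorem. Only textbook results are quoted.

Several of the ingredients have appeared before. Combining the
Hahn--Banach and Riesz theorems is Schwartzman's technique; the closest
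model for \S~\ref{sec:dual} is its use for a compact invariant set in
the proof of \cite[Theorem~1]{FKLZ:2}. Domination by translates of a
single set or function is familiar from the study of invariant Radon
measures for cocompact actions \cite{KMR,Mo}, and a covering by
translates serves to check local finiteness in the proof of
\cite[Proposition~4.9]{La}. Rapidly convergent sums of forms are used in
\cite[Lemma~2.4]{La}. Averaging along a flow (see e.g.\ \cite{Fr}) and
flattening a function around its critical values are standard devices.
Our contribution is to combine these so that no analysis of the flow
near $Z$ is needed.

\section{Coboundaries relative to an invariant set}
\label{sec:cob}

Let $\cc$ be the vector space of continuous real functions on $M$
vanishing near $Z$. Since $M$ is compact, it is the space of continuous
functions with compact support in $M\setminus Z$. We put no topology on
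$\cc$. Its subspace of {\em coboundaries} is
$$
\cb:=\{\,Vf \;|\; f\in C^\infty(M),\ df=0 \text{ near } Z\,\}.
$$

\begin{lem}
\label{lem:translate}
If $g\in\cc$ is smooth and $t\in\bbr$, then $g\circ\phi_t-g\in\cb$.
\end{lem}

\begin{proof}
The smooth function $f=\int_0^t g\circ\phi_s\,ds$ satisfies
$Vf=g\circ\phi_t-g$. It vanishes outside the compact set
$\bigcup_{|s|\leq|t|}\phi_s(\supp g)$, which misses $Z$ because $Z$ is
invariant.
\end{proof}

\begin{cor}
\label{cor:riesz}
Every nonzero positive linear functional on $\cc$ that vanishes on $\cb$
is integration against a coherent measure.
\end{cor}

\begin{proof}
By the Riesz representation theorem, a positive linear functional on
$\cc$ is integration against a positive, locally finite Borel measure
$\mu$ on $M\setminus Z$. Only invariance remains to be checked. By
Lemma~\ref{lem:translate} we have $\int g\circ\phi_t\,d\mu=\int g\,d\mu$
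for all smooth $g\in\cc$, and these integrals determine a locally finite
measure.
\end{proof}

Isolation enters the proof only through the next lemma.

\begin{lem}
\label{lem:unit}
If $Z$ is isolated, there is a smooth function $\psi\geq0$ in $\cc$ with
the following properties.
\begin{enumerate}[(i)]
\item For each $x\in M\setminus Z$ there is $t\in\bbq$ with
$\psi(\phi_t(x))>0$.
\item For each $g\in\cc$ there are $b\in\cb$ and $c\in\bbr$ with
$g+b\leq c\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be as in the definition of isolation, and choose a smooth
$\psi\geq0$ that vanishes near $Z$ and equals $1$ on $M\setminus N$. The
orbit of a point $x\notin Z$ meets $M\setminus N$, since otherwise its
closure would be a closed invariant subset of $N$ not contained in $Z$.
As $M\setminus N$ is open, the orbit meets it at a rational time. This
proves (i).

Given $g\in\cc$, by (i) and compactness there are $t_1,\dots,t_k$ such
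that $\sum_i\psi\circ\phi_{t_i}$ is positive on $\supp g$. For large
$r>0$ we therefore have, on all of $M$,
$$
g\;\leq\; r\sum_{i=1}^k\psi\circ\phi_{t_i}
\;=\; rk\,\psi+r\sum_{i=1}^k(\psi\circ\phi_{t_i}-\psi).
$$
The last sum lies in $\cb$ by Lemma~\ref{lem:translate}, which proves
(ii).
\end{proof}

\section{Duality between coboundaries and coherent measures}
\label{sec:dual}

In this section $Z$ is isolated and $\psi$ is the function from
Lemma~\ref{lem:unit}. We use the Hahn--Banach theorem in the following
form: if $p$ is a real-valued, subadditive, positively homogeneous
function on a real vector space and $a$ is any vector, then there is a
linear functional $\ell\leq p$ with $\ell(a)=p(a)$.

\begin{prop}
\label{prop:dual}
Suppose that $a\in\cc$ satisfies $\int a\,d\mu<0$ for every coherent
measure $\mu$. Then $a+b\leq-\eps\psi$ for some $b\in\cb$ and some
$\eps>0$.
\end{prop}

\begin{proof}
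For $g\in\cc$ set
$$
p(g):=\inf\{\,c\in\bbr \;|\; g+b\leq c\psi \text{ for some } b\in\cb\,\}.
$$
By Lemma~\ref{lem:unit}(ii), $p$ takes values in $[-\infty,\infty)$.
Since $\cb$ is a linear subspace, $p(g+h)\leq p(g)+p(h)$, and
$p(sg)=s\,p(g)$ for $s>0$.

We have to show that $p(a)<0$, so suppose that $p(a)\geq0$. Then the
inequality $p(a)\leq p(g)+p(a-g)$ shows that $p(g)$ is finite for every
$g$. Hence there is a linear functional $\ell\leq p$ on $\cc$ with
$\ell(a)=p(a)\geq0$. From the definition of $p$ we read off that
\begin{itemize}
\item $\ell(g)\leq p(g)\leq0$ whenever $g\leq0$, so $\ell$ is positive;
\item $\ell(\pm b)\leq p(\pm b)\leq0$ for $b\in\cb$, so $\ell$ vanishes
on $\cb$;
\item $\ell(-\psi)\leq p(-\psi)\leq-1$, so $\ell$ is nonzero.
\end{itemize}
Corollary~\ref{cor:riesz} now yields a coherent measure $\mu$ with
$\int a\,d\mu=\ell(a)\geq0$, contrary to the hypothesis.
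\end{proof}

\section{Lyapunov 1-forms for isolated invariant sets}
\label{sec:forms}

\subsubsection*{Proof of Theorem~\ref{thm:main}: sufficiency}

Assume that $A_\mu(\xi)<0$ for every coherent measure $\mu$, and let
$\alpha$ be a representative of $\xi$ vanishing near $Z$.
Proposition~\ref{prop:dual}, applied to $a=\alpha(V)$, gives a
representative $\omega=\alpha+df$ of $\xi$ that vanishes near $Z$ and
satisfies
$$
\omega(V)\leq-\eps\psi \quad\text{on } M
$$
for some $\eps>0$. Let $t_1,t_2,\dots$ be an enumeration of $\bbq$ and put
$$
\lambda:=\sum_{n=1}^\infty c_n\,\phi_{t_n}^*\omega ,
\qquad
c_n:=\frac{\kappa\,2^{-n}}{1+\|\phi_{t_n}^*\omega\|_{C^n}},
$$
where the norms refer to a fixed Riemannian metric and $\kappa>0$ is
chosen so that $\sum c_n=1$. The series converges in every $C^k$-norm, so
$\lambda$ is smooth and closed. Since $\phi_t$ is homotopic to the
identity, each $\phi_{t_n}^*\omega$ has the same integrals over loops as
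$\omega$. The same is then true of $\lambda$, which therefore represents
$\xi$.

In particular $\lambda=\alpha+dh$ for a smooth function $h$, so
$\lambda=dh$ near $Z$. Because $Z$ is invariant, every term of the series
is zero at the points of $Z$. This proves (L2). Finally, the flow
preserves $V$, so
$$
\lambda(V)=\sum_n c_n\,\omega(V)\circ\phi_{t_n}
\leq-\eps\sum_n c_n\,\psi\circ\phi_{t_n}.
$$
By Lemma~\ref{lem:unit}(i) the right side is negative on $M\setminus Z$,
which proves (L1). \hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{thm:main}: necessity}

Let $\lambda$ be a Lyapunov 1-form representing $\xi$, and let $\mu$ be a
coherent measure. To compute $A_\mu(\xi)$ we must modify $\lambda$ so that
it vanishes near $Z$. As $\mu\neq0$, there is a compact set
$K\subset M\setminus Z$ with $\mu(K)>0$. Choose an open neighborhood $U$
of $Z$, disjoint from $K$, on which $\lambda=dL$ for a smooth function
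$L$. Fix a smooth $\chi:M\to[0,1]$ with support in $U$ and with $\chi=1$
near $Z$.

By (L2), the compact set $L(Z)\subset\bbr$ consists of critical values of
the smooth function $L$, so it has Lebesgue measure zero by Sard's
theorem. Given $\delta>0$, we can thus find a smooth $\rho:\bbr\to[0,1]$
that equals $1$ near $L(Z)$ and has $\int_\bbr\rho\leq\delta$. Its
primitive $\theta(s)=\int_{-\infty}^s\rho$ takes values in $[0,\delta]$.
Consider the form
$$
\alpha:=\lambda-d\bigl(\chi\,\theta(L)\bigr)
=\bigl(1-\chi\,\rho(L)\bigr)\,\lambda-\theta(L)\,d\chi ,
$$
where the products involving $\chi$ or $d\chi$ are extended by zero
outside $U$. It represents $\xi$, and it vanishes near $Z$, where
$\chi=\rho(L)=1$. The coefficient $1-\chi\,\rho(L)$ is nonnegative on $M$
and equals $1$ on $K$. Since $\lambda(V)\leq0$ everywhere, we obtain
$$
A_\mu(\xi)=\int_{M\setminus Z}\alpha(V)\,d\mu
\;\leq\;\int_K\lambda(V)\,d\mu
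+\delta\int_{M\setminus Z}|V\chi|\,d\mu .
$$
On the right, the first integral is negative by (L1), and the second is
finite because $V\chi\in\cc$. Neither depends on $\delta$. Taking
$\delta$ small gives $A_\mu(\xi)<0$. \hfill$\Box$

\begin{rem}
The proof of necessity does not use isolation, so that implication holds
for every closed invariant set $Z$.
\end{rem}

\end{document}
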